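\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tet}{\theta}
\newcommand{\Ei}{\mathcal E}
\newcommand{\Xc}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\di}{\mathrm d}
\newcommand{\ov}{\overline}
\newcommand{\quand}{\quad\mbox{and}\quad}

\begin{document}

\title{Positive recurrence and the exact speed of convergence\\ for the Stigler-Luckock model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
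The Stigler-Luckock model describes an order book fed by Poisson streams of buy and sell orders. Assuming that market orders of both types are present, Swart found out when the model is positive recurrent and proved that it then converges to equilibrium, without a rate. We remove the assumption on market orders and determine the rate. To each model we associate two explicit M/G/1 queues, and we show that the model is positive recurrent if and only if both queues are stable. The total variation distance from equilibrium, started from the empty book, then decays at an exponential rate $\ga$ that is given by a one-dimensional variational formula for these queues. Under a regularity condition, which holds if the price densities are bounded away from zero and infinity, the distance is of exact order $t^{-3/2}e^{-\ga t}$. If one type of market order is missing, then $\ga$ can be zero, and we give a necessary and sufficient condition for each polynomial rate.
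\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Definition of the model}

This paper is about a Markov model for an order book that goes back to Stigler \cite{Sti64} and Luckock \cite{Luc03}. We use the version with market orders studied by Swart \cite{Swa18}, and mostly keep his notation.

Prices lie in an open interval $I=(I_-,I_+)$ with closure $\ov I\subset[-\infty,\infty]$. The parameters are a \emph{demand function} $\la_-$ and a \emph{supply function} $\la_+$ from $\ov I$ to $[0,\infty)$, not both constant. Throughout, we assume the following conditions, labelled as in \cite{Swa18}.
\begin{itemize}
\item[(A3)] Both functions are continuous, with $\la_-$ nonincreasing and $\la_+$ nondecreasing.
\item[(A5)] Neither function has a zero in $I$.
\end{itemize}
Define measures on $\ov I$ by $\mu_-([x,I_+])=\la_-(x)$ and $\mu_+([I_-,x])=\la_+(x)$. Buy $(-)$ and sell $(+)$ orders arrive as independent Poisson processes with intensities $\mu_\pm(\di u)\,\di t$. Those with a price $u\in I$ are \emph{limit orders}, and the others are \emph{market orders}. We write
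\begin{equation}
a_\pm:=\la_\pm(I_\mp),\qquad A_\pm:=\la_\pm(I_\pm),\qquad|\mu|:=A_-+A_+,\qquad p:=\la_-\la_+.
\end{equation}
Thus $a_\pm$ are the rates of market orders and $A_\pm$ are the total rates. Condition (A6) of \cite{Swa18}, which we do \emph{not} assume, says that $a_-\wedge a_+>0$.

A \emph{book} is a signed measure $\Xc=\Xc^+-\Xc^-$, where $\Xc^\pm$ are finite counting measures on $I$ and all atoms of $\Xc^-$ (the waiting buy orders) lie strictly below all atoms of $\Xc^+$ (the waiting sell orders). We let $|\Xc^\pm|$ denote the total masses and put
\[
|\Xc|:=|\Xc^+|+|\Xc^-|\quand N(\Xc):=|\Xc^+|-|\Xc^-|.
\]
Let $M_-(\Xc)$ be the highest atom of $\Xc^-$ and $M_+(\Xc)$ the lowest atom of $\Xc^+$, with $M_\pm(\Xc):=I_\pm$ if $\Xc^\pm=0$. A buy or sell order with price $u$ changes the book into
\begin{equation}
L_{u,-}(\Xc):=\Xc-\de_{u\wedge M_+(\Xc)}\quad\mbox{or}\quad L_{u,+}(\Xc):=\Xc+\de_{u\vee M_-(\Xc)},
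\end{equation}
respectively, where $\de_{I_\pm}:=0$. So an order is matched with the best opposite offer if their prices are compatible. Otherwise a limit order waits in the book, and a market order is lost.

This defines a Markov process $(\Xc_t)_{t\geq0}$ with generator $G$ and semigroup $(P_t)_{t\geq0}$. The book after $k$ arrivals is denoted by $X_k$, and the transition kernel of $(X_k)_{k\geq0}$ by $P$. Superscripts on $\P$ and $\E$ indicate the initial state or law. The model is \emph{positive recurrent} if $\tau:=\inf\{k>0:X_k=0\}$ satisfies $\E^0[\tau]<\infty$.

\subsection{Two associated queues}

Our results are stated in terms of two nonnegative random variables $S_-$ and $S_+$. If $a_\pm>0$, let $\Xi_\pm$ be a Poisson point set on $I$ with the finite intensity $\la_\pm^{-1}\di\mu_\pm$. Attach independent standard exponential variables $\mathbf e_x$ to its points and set
\begin{equation}
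S_\pm:=\sum_{x\in\Xi_\pm}\frac{a_\pm}{p(x)}\,\mathbf e_x.
\end{equation}
If $a_\pm=0$, let $S_\pm$ be exponentially distributed with mean $1/A_\mp$. We think of $S_\pm$ as the service time of an M/G/1 queue with arrival rate $A_\pm$. The load of this queue is
\begin{equation}\label{rho}
\rho_\pm:=A_\pm\E[S_\pm]=\begin{cases}\displaystyle a_\pm A_\pm\int_I\frac{\di\mu_\pm}{p\,\la_\pm}&\mbox{if }a_\pm>0,\\[8pt] A_\pm/A_\mp&\mbox{if }a_\pm=0.\end{cases}
\end{equation}
We further put $\tet_\pm:=\sup\{\tet:\E[e^{\tet S_\pm}]<\infty\}$ and
\begin{equation}\label{gamma}
g_\pm(\tet):=\tet-A_\pm\big(\E[e^{\tet S_\pm}]-1\big),\qquad\ga_\pm:=\sup_{\tet\geq0}g_\pm(\tet),\qquad\ga:=\ga_-\wedge\ga_+.
\end{equation}
If $a_\pm>0$, then the exponential formula for Poisson processes gives
\begin{equation}\label{gexpl}
g_\pm(\tet)=\tet+A_\pm-a_\pm\exp\Big(\int_I\frac{\la_\mp\,\di\mu_\pm}{p-a_\pm\tet}\Big)\qquad(\tet<\tet_\pm).
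\end{equation}
If $a_\pm=0$ and $\rho_\pm<1$, then $\ga_\pm=(\sqrt{A_-}-\sqrt{A_+})^2$. A side without limit orders has $S_\pm=0$ and $\ga_\pm=\infty$.

\subsection{Positive recurrence}

\begin{theorem}[Positive recurrence]\label{T:pos}
The model is positive recurrent if and only if $\rho_-<1$ and $\rho_+<1$. In that case there is a unique invariant law $\nu$ on the space of books, and for every initial law, the laws of $X_k$ and $\Xc_t$ converge to $\nu$ in total variation.
\end{theorem}

Under (A6), this is a restatement of the main result of \cite[Thm~3]{Swa18}. The new case is the one with exactly one type of market order.

\subsection{The speed of convergence}

In this subsection the model is positive recurrent. With $\|\mu-\nu\|:=\sup_B|\mu(B)-\nu(B)|$, set
\[
d^\Xc(t):=\|P_t(\Xc,\,\cdot\,)-\nu\|,\qquad d(t):=d^0(t),\qquad d_k:=\|P^k(0,\,\cdot\,)-\nu\|.
\]
The most extreme prices at which limit orders arrive are
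\[
x_-:=\sup\{x\in\ov I:\la_-(x)=A_-\}\quand x_+:=\inf\{x\in\ov I:\la_+(x)=A_+\}.
\]
We call a book \emph{admissible} if it has no buy orders below $x_-$ and no sell orders above $x_+$. When $\la_\pm$ are strictly monotone, all books are admissible.

\begin{theorem}[Exact exponential rate]\label{T:rate}
For every positive recurrent model,
\begin{equation}\label{rate}
\limsup_{t\to\infty}\frac1t\log d(t)=-\ga\quand\limsup_{k\to\infty}d_k^{1/k}=1-\frac\ga{|\mu|}.
\end{equation}
Moreover, $d^\Xc(t)=O(e^{-rt})$ for all $r<\ga$ and all admissible $\Xc$. One has $\ga>0$ if and only if $\la_-(x_+)\wedge\la_+(x_-)>0$. In particular, $\ga>0$ under (A6).
\end{theorem}

We call the side $\pm$ \emph{regular} if the supremum in (\ref{gamma}) is attained in the open interval $(0,\tet_\pm)$. The notation $f\asymp g$ means that $f/g$ is bounded away from zero and infinity as $t\to\infty$.

\begin{theorem}[Exact order]\label{T:order}
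Assume that the model is positive recurrent and that each side with $\ga_\pm=\ga$ is regular. Then
\begin{equation}
d(t)\asymp t^{-3/2}e^{-\ga t},
\end{equation}
and $d^\Xc(t)=O(t^{-3/2}e^{-\ga t})$ for all admissible $\Xc$.
\end{theorem}

\begin{lemma}[Sufficient condition for regularity]\label{L:reg}
Let $\mu_+(I)>0$ and $\rho_+<1$. The sell side is regular if $a_+=0$, and also if $\mu_-((x,x_+))=O\big(\mu_+((x,x_+))\big)$ as $x\uparrow x_+$.
\end{lemma}

By this lemma and its mirror image, Theorem~\ref{T:order} covers all positive recurrent models for which $\mu_\pm$ have densities on $I$ that are bounded away from zero and infinity. The next result is of interest when $\ga=0$.

\begin{theorem}[Polynomial rates]\label{T:poly}
For every positive recurrent model and every $r>1$,
\begin{equation}\label{poly}
\int_0^\infty t^{r-2}d(t)\,\di t<\infty\quad\Leftrightarrow\quad\int_I\la_-^{-r}\,\di\mu_++\int_I\la_+^{-r}\,\di\mu_-<\infty.
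\end{equation}
\end{theorem}

For example, let $I=(0,1)$, $\la_-(x)=(1-x)^\al$ and $\la_+(x)=1+cx$, with $\al,c>0$ and $c(1+c)<1-\al$. This model has no buy market orders and is positive recurrent. The two conditions in (\ref{poly}) hold precisely when $r<1/\al$.

\subsection{The competitive window}

The standard example is the uniform model $\la_-(x)=1-x$, $\la_+(x)=x$, restricted to $I=(\frac12-h,\frac12+h)$. By \cite{KY18,Swa18}, it is positive recurrent for $h<h_{\rm c}\approx0.2822$, and the interval with $h=h_{\rm c}$ is called the \emph{competitive window}. For $h<h_{\rm c}$, Theorem~\ref{T:order} applies, and the substitution $s^2=\frac14-a_+\tet$ in (\ref{gexpl}) gives
\begin{equation}
\ga=\max_{h<s\leq1/2}\Big\{\tfrac12+h+\frac{\frac14-s^2}{\frac12-h}-\big(\tfrac12-h\big)\Big(\frac{s+h}{s-h}\Big)^{1/(2s)}\Big\}.
\end{equation}

At $h=h_{\rm c}$ one has $A_-=A_+$ and $\rho_\pm=1$. Problem~VIII in \cite[Appendix~A.4]{Swa18} asks how long a limit order has to wait in such a critical model. The proof of Theorem~\ref{T:order} answers this for an order of a given price that is placed in the empty book.

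\begin{corollary}[Waiting times]\label{C:wait}
Assume (A6), $A_-=A_+$ and $\rho_\pm\leq1$, and let $\mu_\pm$ have densities on $I$ that are bounded away from zero and infinity. For $x\in I$, let $\sigma_x$ be the time at which the initial order is matched in the process started from $\de_x$. Then
\[
\P[\sigma_x>t]\asymp t^{-3/2}e^{-\ga_+(x)t},
\]
where $\ga_+(x)>0$ is the constant $\ga_+$ for the restrictions of $\la_\pm$ to $[I_-,x]$.
\end{corollary}

\subsection{Discussion and open problems}

Luckock \cite{Luc03} calculated the equilibrium laws of $M_\pm$, taking stationarity for granted. Kelly and Yudovina \cite{KY18} used fluid limits to prove positive recurrence strictly inside the competitive window, for densities that are bounded above and below. The closest earlier result is \cite[Thm~3]{Swa18}. It requires (A6), and its Lyapunov function gives convergence but no rate. We are not aware of earlier results on the speed of convergence for this model. That positive recurrence is impossible without any market orders is remarked in \cite{PS18}.

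The assumptions (A3) and (A5) do not restrict the scope of the recurrence criterion. By \cite[Appendix~A.1]{Swa18}, a model with discontinuous $\la_\pm$, started from the empty book, is the image of a continuous model under a map that merges prices and preserves $|\Xc^\pm|$. If (A5) fails, then either some limit orders can never be matched, or $I$ can be shrunk so that (A5) holds. Our upper bounds on $d(t)$ also pass to such images. We do not claim this for the lower bounds.

Two further questions are left open. We do not determine the subexponential factor in $d(t)$ when the slower side is not regular. In the regular case, we do not prove that $t^{3/2}e^{\ga t}d(t)$ has a limit.

\subsection{Methods}

The analysis in \cite{Swa18} rests on the observation that $G$ maps a linear function of the book to a function of $M_-$ plus a function of $M_+$. Our starting point is a multiplicative version of this. Assume that $\mu_+(I)>0$ and $\tet_+>0$. For complex $\tet$ with $\operatorname{Re}\tet<\tet_+$, put
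\begin{equation}\label{psiphi}
\psi_\tet(x):=\exp\Big(\int_{I_-}^x\frac{a_+\tet}{p-a_+\tet}\,\frac{\di\la_+}{\la_+}\Big),\qquad\phi_\tet(y):=\frac{p(y)}{p(y)-a_+\tet}\,\psi_\tet(y)\quad(y\leq x_+)
\end{equation}
if $a_+>0$, and $\psi_\tet=\phi_\tet:=A_-/(A_--\tet)$ if $a_+=0$. For books without sell orders above $x_+$, define
\begin{equation}
\Ei_\tet(\Xc):=\prod_{y\in\Xc^+}\phi_\tet(y)\prod_{x\in\Xc^-}\psi_\tet(x)^{-1},
\end{equation}
where atoms are counted with multiplicity. The \emph{busy periods} of the two sides end at the times
\[
T_\pm:=\inf\{t\geq0:\Xc^\pm_t=0\}.
\]

\begin{proposition}[Product eigenfunctions]\label{P:eig}
One has $G\Ei_\tet(\Xc)=-g_+(\tet)\Ei_\tet(\Xc)$ whenever $\Xc^+\neq0$. Consequently, $e^{g_+(\tet)t}\Ei_\tet(\Xc_t)$, stopped at $T_+$, is a martingale.
\end{proposition}

The workload $Z_t$ of the associated queue has the martingale $e^{g_+(\tet)t+\tet Z_t}$ during a busy period. This is our only link between the queues and the book; we do not embed one in the other. For M/G/1 busy periods, tails of the form $t^{-3/2}e^{-\ga t}$ are classical \cite{CS61}. In our case the book at time $T_+$ still contains buy orders, whose law we do not know. We control them with Harris' inequality.

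For stochastically ordered processes on a half line, Lund, Meyn and Tweedie \cite{LMT96} obtained convergence rates from the hitting time of the minimal state. The order book is monotone too, as was essentially shown in \cite[Lemma~3.1]{KY18}. However, the order is only partial and there is no minimal state. We get around this by combining two convolution inequalities, one for $T_-$ and one for $T_+$. The lower bounds come from following the discrepancy between two coupled books.

\subsection{Outline}

Section~\ref{S:gen} contains the calculations with the generator, including the proofs of Lemma~\ref{L:reg} and Proposition~\ref{P:eig}. Theorem~\ref{T:pos} is proved in Subsection~\ref{S:pos}. Subsections~\ref{S:mon}--\ref{S:sharp} treat busy periods and prove Corollary~\ref{C:wait}. Theorems~\ref{T:rate} and \ref{T:order} are proved in Subsections~\ref{S:up} and \ref{S:low}, and Theorem~\ref{T:poly} in Subsection~\ref{S:poly}. The appendix contains a Fourier estimate and the standard results (F1)--(F4) that we cite.

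Each statement about the sell side has a mirror image for the buy side, which we use without comment. The constants $c,C\in(0,\infty)$ may change from line to line.

\section{Analysis of the generator}\label{S:gen}

\subsection{Product functions}

\begin{lemma}[Range of the parameter]\label{L:dom}
Let $\mu_+(I)>0$. If $a_+=0$, then $\tet_+=A_-$. If $a_+>0$, then $a_+\tet_+=\min_{[I_-,x_+]}p$, and the minimum is attained in the support of $\di\la_+$. If $\rho_+<1$, then $\ga_+>0$ if and only if $\tet_+>0$.
\end{lemma}

\begin{proof}
The first claim is clear. Let $a_+>0$ and $x\leq x_+$, and let $x'$ be the first point of the support in $[x,x_+]$. Then $\la_+(x')=\la_+(x)$, so $p(x')\leq p(x)$. Hence the minimum is attained in the support. If $a_+\tet$ is smaller than the minimum, then $\E[e^{\tet S_+}]<\infty$ by the exponential formula. If it is larger, then with positive probability $\Xi_+$ has a point with $p(x)<a_+\tet$, so that $\E[e^{\tet S_+}]=\infty$. Finally, $g_+(0)=0$, and $g_+'(0)=1-\rho_+$ if $\tet_+>0$.
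\end{proof}

In particular, $\ga_+\leq\tet_+\leq A_-$ if $\mu_+(I)>0$, so that $\ga<|\mu|$.

\begin{proof}[Proof of Lemma~\ref{L:reg}]
It suffices to show that $\tet_+>0$ and that $g_+(\tet)\to-\infty$ as $\tet\uparrow\tet_+$. This is clear if $a_+=0$, so let $a_+>0$. By assumption,
\[
p(x)-p(x_+)\leq A_+\big(\la_-(x)-\la_-(x_+)\big)\leq C\big(A_+-\la_+(x)\big)
\]
for $x<x_+$ close to $x_+$. If $p(x_+)=0$, this gives $\rho_+=\infty$. Hence $p>0$ on $[I_-,x_+]$ and $\tet_+>0$.

Let $z$ minimize $p$ on $[I_-,x_+]$. By (\ref{gexpl}), we need $\int\di\la_+/(p-p(z))=\infty$. If $z=x_+$, this follows from the last display. If $z<x_+$, it follows from $p-p(z)\leq A_-(\la_+-\la_+(z))$ on $[z,x_+]$ and $\la_+(z)<\la_+(x_+)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:eig}]
We drop the subscript $\tet$ and write $M_\pm=M_\pm(\Xc)$. Listing the possible transitions, we find for $\Xc^+\neq0$ that
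\begin{equation}\label{GE}
\frac{G\Ei(\Xc)}{\Ei(\Xc)}=\Big[(\la_+\psi)(M_-)+\int_{M_-}^{I_+}\phi\,\di\la_+\Big]+\Big[\frac{\la_-}{\phi}(M_+)-\int_{I_-}^{M_+}\frac{\di\la_-}{\psi}\Big]-|\mu|.
\end{equation}
This includes the case $\Xc^-=0$, because $(\la_+\psi)(I_-)=a_+$. We claim that on $[I_-,x_+]$,
\begin{equation}\label{ode}
\di(\la_+\psi)=\phi\,\di\la_+\quand\di\Big(\frac{\la_-}\phi\Big)=\frac{\di\la_-}\psi.
\end{equation}
This is trivial if $a_+=0$. Otherwise, the first equation is immediate from (\ref{psiphi}). It implies
\[
\di\Big(\frac{\la_-}\phi\Big)=\di\Big(\frac{p-a_+\tet}{\la_+\psi}\Big)=\frac{\di p}{\la_+\psi}-\frac{(p-a_+\tet)\phi\,\di\la_+}{(\la_+\psi)^2}=\frac{\di p-\la_-\di\la_+}{\la_+\psi}=\frac{\di\la_-}\psi.
\]
By (\ref{ode}), neither bracket in (\ref{GE}) depends on the book. The first equals $A_+\psi(I_+)=A_+\E[e^{\tet S_+}]$, and the second equals $(\la_-/\phi)(I_-)=A_--\tet$. So the right-hand side of (\ref{GE}) is $-g_+(\tet)$. The martingale property follows since $|\Ei(\Xc)|\leq C^{|\Xc|}$ and $|\Xc_t|-|\Xc_0|$ is bounded by a Poisson process.
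\end{proof}

\subsection{A Lyapunov function}

The function $F$ below is the analogue for $a_-=0$ of the linear function $F^{(+)}$ of \cite{Swa18}. Its weights are unbounded, so the Taylor expansion used there is not available. We therefore let $F$ enter linearly.

\begin{proposition}[Lyapunov function]\label{P:lyap}
Let $a_-=0<a_+$ and $\rho_\pm<1$. Then there exist $\eps>0$, an integer $R\geq1$ and a function $V\geq0$ such that $PV-V$ is bounded and
\begin{equation}\label{drift}
PV-V\leq-\eps+1_D,\qquad\mbox{where }D:=\{\Xc:\Xc^+=0,\ |\Xc^-|<R\}.
\end{equation}
Adding or removing a buy order changes $V$ by at most $C$. Adding or removing a sell order at $y$ changes $V$ by at most $C/\la_-(y)$.
\end{proposition}

\begin{proof}
The condition $\rho_-<1$ says that $A_-<A_+$. On $[I_-,I_+)$, put
\[
s(x):=\int_{I_-}^x\frac{a_+\di\la_+}{p\,\la_+}\quand w:=s+\frac{a_+}p,
\]
and let $F(\Xc):=\int w\,\di\Xc^+-\int s\,\di\Xc^-$. The product rule gives
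\[
\di(\la_+s)=w\,\di\la_+,\qquad\di(\la_-w)=s\,\di\la_-,\qquad\di w=\frac{a_+}{\la_+}\,\di\Big(\frac1{\la_-}\Big)\geq0.
\]
At $I_-$ we have $s=0$ and $\la_-w=1$. At $I_+$ we have the limits $\la_+s\to\rho_+$ and $\la_-w\to a_+/A_+$. Therefore
\begin{align*}
GF(\Xc)&=(\la_+s)(M_-)+\int_{M_-}^{I_+}w\,\di\la_+-1_{\{\Xc^+\neq0\}}(\la_-w)(M_+)+\int_{I_-}^{M_+}s\,\di\la_-\\
&=\rho_+-1+\frac{a_+}{A_+}1_{\{\Xc^+=0\}}.
\end{align*}
Write $n:=-N(\Xc)$. Since $s\leq1/A_+$ and $w\geq1/A_-\geq1/A_+$, we have $F\geq-n/A_+$.

Define $h(n):=\sum_{j=1}^n(\frac jR\wedge1)$, with $h(n):=0$ for $n\leq0$. Since $a_-=0$, every buy order raises $n$ by one. When $n\geq1$, every sell order lowers $n$ by one. It follows that
\[
Gh(n)\leq A_-/R-(A_+-A_-)1_{\{n\geq R\}}.
\]
Put $K:=1/(A_+-A_-)$ and $\eps:=(1-\rho_+)/2$, choose $R\geq KA_-/\eps$, and set
\[
V:=|\mu|\big(F+Kh(n)+KR\big).
\]
Then $V\geq0$, because $h(n)+R\geq n\vee0$ and $K\geq1/A_+$. Moreover,
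\[
PV-V=GV/|\mu|\leq-\eps+1_{\{\Xc^+=0\}}-1_{\{n\geq R\}},
\]
which implies (\ref{drift}). The other claims are clear from the construction.
\end{proof}

\section{Analysis of the Markov process}

\subsection{Positive recurrence}\label{S:pos}

We recall from \cite[Thm~1]{Swa18} that under (A3) and (A5), if $\nu$ is an invariant law, then $f_-(x):=\nu(M_-\leq x)$ and $f_+(x):=\nu(M_+\geq x)$ are continuous on $\ov I$ and solve Luckock's equation
\begin{equation}\label{Luck}
f_-\di\la_++\la_-\di f_+=0,\qquad f_+\di\la_-+\la_+\di f_-=0,\qquad f_-(I_+)=f_+(I_-)=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:pos}]
Under (A6), Proposition~2 and Theorem~3 of \cite{Swa18} say that positive recurrence is equivalent to the positivity of the two constants $\Lambda_\pm=(1-\rho_\pm)/(a_\pm A_\pm)$, and that it implies convergence in total variation.

If $a_-=a_+=0$, then $N(X_k)$ is a random walk with steps $\pm1$, so the model is not positive recurrent. The criterion fails as well, since $\rho_-\rho_+=1$. By symmetry, it remains to treat the case $a_-=0<a_+$.

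Suppose that the model is positive recurrent. Then there is an invariant law with $\nu(\{0\})>0$, and hence $f_\pm(I_\pm)>0$. By (\ref{Luck}), the function $\la_+f_-+\la_-f_+$ is constant. Evaluating it at $I_+$ and $I_-$ gives $A_+=a_+f_-(I_-)+A_-$, so $\rho_-<1$. Also,
\[
\di\Big(\frac{f_+}{\la_+}\Big)=-\frac{\la_+f_-+\la_-f_+}{p\,\la_+}\,\di\la_+=-A_+\frac{\di\la_+}{p\,\la_+}.
\]
Integration over $I$ yields $\rho_+=1-a_+f_+(I_+)/A_+<1$.

Conversely, let $\rho_\pm<1$ and start the chain in any book. With $V$ as in Proposition~\ref{P:lyap}, consider the martingale
\[
Y_k:=V(X_k)-V(X_0)-\sum_{j<k}(PV-V)(X_j).
\]
Let $\Theta$ be the number of times $0\leq k<\tau$ with $X_k\in D$. From any book in $D$, a run of $R$ sell market orders leads to $0$. Hence $\Theta$ has a geometrically bounded tail. By (\ref{drift}) and $V\geq0$,
\begin{equation}\label{taubd}
\eps(\tau\wedge m)\leq V(X_0)+\Theta+Y_{\tau\wedge m}\qquad(m\geq1).
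\end{equation}
Taking expectations, we get $\E^\Xc[\tau]<\infty$ for every $\Xc$. Moreover, $P(0,\{0\})=a_+/|\mu|>0$. So the chain is aperiodic and positive Harris recurrent, and the remaining claims follow from \cite[Thm~13.3.3]{MT09}.

In all cases, convergence carries over to continuous time because $P_t$ is a Poisson mixture of the powers of $P$.
\end{proof}

\subsection{Monotonicity}\label{S:mon}

We order books as signed measures. Thus $\Xc\leq\Xc'$ means that $\Xc^+\leq\Xc'^+$ and $\Xc^-\geq\Xc'^-$. The following is a form of \cite[Lemma~3.1]{KY18}.

\begin{lemma}[Monotonicity]\label{L:mon}
The maps $L_{u,\pm}$ preserve the order, and $L_{u,-}(\Xc)\leq\Xc\leq L_{u,+}(\Xc)$.
\end{lemma}

\begin{proof}
The second claim is obvious. Let $\Xc\leq\Xc'$, $y:=u\wedge M_+(\Xc)$ and $y':=u\wedge M_+(\Xc')$. If $y=y'$, then $L_{u,-}$ subtracts the same measure from both books. Otherwise $y'=M_+(\Xc')<M_+(\Xc)$, so $\Xc'(\{y'\})\geq1$ and $\Xc(\{y'\})\leq0$. Then $\Xc'-\de_{y'}\geq\Xc\geq\Xc-\de_y$. The proof for $L_{u,+}$ is symmetric.
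\end{proof}

Call a function of the Poisson input \emph{increasing} if it does not decrease when sell orders are added or buy orders are deleted. By Lemma~\ref{L:mon}, $\Xc_t$ and $T_+$ are increasing, and they are also monotone in the initial book. By Harris' inequality (F1), increasing functions are positively correlated.

From now on, the model is positive recurrent. Then $\nu(\{0\})>0$, and
\begin{equation}\label{basic}
\inf_{t\geq0}P_t(0,\{0\})>0,\qquad P_t(0,\,\cdot\,)\leq\frac{\nu}{\nu(\{0\})},\qquad\nu\big(\{\pm\de_u:u\in B\}\big)\geq c_0\,\mu_\pm(B)
\end{equation}
for $B\subset I$, with $c_0:=\nu(\{0\})/|\mu|$. The first bound follows from $P_t(0,\{0\})\geq e^{-|\mu|t}$ and convergence to $\nu$. The other two follow from $\nu P_t=\nu$ and $\nu P=\nu$.

Define finite measures on $[0,\infty)$ by
\[
\al_\pm:=\P^\nu[T_\pm\in\,\cdot\,]\quand\beta_\pm:=\int_I\mu_\pm(\di u)\,\P^{\pm\de_u}[T_\pm\in\,\cdot\,].
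\]
We write $\ov\al_\pm(t)$ and $\ov\beta_\pm(t)$ for the masses that they give to $(t,\infty)$.

\begin{lemma}[Busy periods in equilibrium]\label{L:stat}
One has $\ov\al_+(t)\leq\int_t^\infty\ov\beta_+(s)\,\di s$. Moreover, for every initial law,
\begin{equation}\label{soft}
\E\big[|\Xc^+_t|;\,T_+>t\big]\leq A_-\int_t^\infty\P[T_+>s]\,\di s.
\end{equation}
\end{lemma}

\begin{proof}
The stationary process indexed by $\R$ a.s.\ visits $0$ before time zero. Decomposing according to the last time $-s<0$ at which a sell order entered a book without sell orders, we get
\[
\ov\al_+(t)=\int_0^\infty\!\di s\int_{\{\Xc^+=0\}}\!\nu(\di\Xc)\int_{(M_-(\Xc),I_+)}\!\mu_+(\di u)\,\P^{\Xc+\de_u}[T_+>s+t].
\]
The first claim follows since $\Xc+\de_u\leq\de_u$. For (\ref{soft}), observe that on $\{T_+>t\}$ at least $|\Xc_t^+|$ buy orders arrive during $(t,T_+]$.
\end{proof}

\subsection{Exponential moments of busy periods}

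In this subsection and the next, we assume that $\ga>0$ and $\mu_+(I)>0$, and we write $T:=T_+$ and $g:=g_+$. By a \emph{sell start} we mean an initial law that is concentrated on admissible books $\Xc\geq0$ with $1\leq|\Xc|\leq n$, for some finite $n$. Up to a constant factor, $\beta_+$ is the law of $T$ under a sell start.

For real $\tet\in[0,\tet_+)$, formula (\ref{psiphi}) shows that
\begin{equation}\label{signs}
\phi_\tet\geq\psi_\tet\geq1,\qquad\partial_\tet\phi_\tet>0,\qquad\partial_\tet\psi_\tet\geq0.
\end{equation}

\begin{lemma}[Upper bound on the tail]\label{L:tail}
For each sell start and each $\tet\in[0,\tet_+)$, one has $\P[T>t]=O(e^{-g(\tet)t})$. Moreover, there is an $\eps_0>0$ such that for all sell starts,
\begin{equation}\label{left}
\E\big[e^{\eps_0|\Xc_T|};\,n<T\leq n+1\big]\leq C\,\P[T>n]\qquad(n\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\Xc_0=\Xc\geq0$. The events $\{T>t\}$ and $\{\Xc^-_t=0\}$ are increasing, and the second has probability at least $P_t(0,\{0\})\geq c$. Harris' inequality, (\ref{signs}) and Proposition~\ref{P:eig} give
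\[
c\,\P^\Xc[T>t]\leq\P^\Xc[T>t,\ \Xc_t^-=0]\leq\E^\Xc[\Ei_\tet(\Xc_t);\,T>t]\leq e^{-g(\tet)t}\Ei_\tet(\Xc).
\]
This proves the first claim.

Since $\ga_->0$, the mirror image of this bound and Lemma~\ref{L:stat} show that $\ov\al_-$ decays exponentially. (It vanishes if $\mu_-(I)=0$.) If $|\Xc_0^-|\geq n$, then either $T_->n/(2A_+)$, or at least $n$ sell orders arrive by time $n/(2A_+)$. So $|\Xc^-|$ has an exponential moment under $\nu$, say of order $\eps_0$. By Harris' inequality, monotonicity and (\ref{basic}),
\[
\E^\Xc\big[e^{\eps_0|\Xc_n^-|};\,T>n\big]\leq\E^0\big[e^{\eps_0|\Xc_n^-|}\big]\,\P^\Xc[T>n]\leq C\,\P^\Xc[T>n].
\]
Finally, on $\{n<T\leq n+1\}$, the size $|\Xc_T|$ is at most $|\Xc_n^-|$ plus the number of buy orders arriving in $(n,n+1]$. This number is Poisson distributed and independent of the past.
\end{proof}

\begin{lemma}[Wald identity]\label{L:wald}
Consider a sell start such that $\E[e^{rT}]<\infty$, where $r>0$. Then
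\begin{equation}\label{wald}
\E\big[e^{g(\tet)T}\Ei_\tet(\Xc_T)\big]=\E\big[\Ei_\tet(\Xc_0)\big]
\end{equation}
for all $\tet$ in the connected component of $0$ in the open set
\[
\big\{\tet\in\mathbb C:\operatorname{Re}\tet<\tet_+,\ \operatorname{Re}g(\tet)<r,\ \min\nolimits_x|\psi_\tet(x)|>e^{-\eps_0}\big\}.
\]
\end{lemma}

\begin{proof}
On this set, the integrand on the left is bounded by $e^{rT+\eps_0|\Xc_T|}$, which is integrable by (\ref{left}). So both sides are analytic, and it suffices to consider small real $\tet>0$. Let $b:=\sup\phi_\tet$. By the Cauchy-Schwarz inequality,
\[
e^{g(\tet)t}\,\E[\Ei_\tet(\Xc_t);\,T>t]\leq e^{g(\tet)t}\,\E\big[b^{2|\Xc_t|}\big]^{1/2}\,\P[T>t]^{1/2}\leq Ce^{\{2g(\tet)+|\mu|(b^2-1)-r\}t/2}.
\]
As $\tet\downarrow0$, we have $g(\tet)\to0$ and $b\to1$. For small $\tet$, the right-hand side therefore tends to zero as $t\to\infty$, and (\ref{wald}) follows from Proposition~\ref{P:eig}.
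\end{proof}

\begin{lemma}[The exponent is optimal]\label{L:opt}
One has $\int e^{rt}\beta_+(\di t)=\infty$ for all $r>\ga_+$.
\end{lemma}

\begin{proof}
Suppose that the integral is finite for some $r>\ga_+$. Let $z$ minimize $p$ on the support of $\di\la_+$. Let $J$ be the intersection of $I\cap(I_-,x_+]$ with an interval around $z$, so small that $\mu_-(J)<r-\ga_+$. Since $\mu_+(J)>0$, there is a $u\in J$ with $\E^{\de_u}[e^{rT}]<\infty$.

Take any $y\in J$. As long as no buy order with price in $J$ arrives, the processes started from $\de_u$ and $\de_y$ agree once all prices in $J$ are identified. The absence of such orders up to time $t$ is an increasing event. So Harris' inequality gives
\[
\P^{\de_u}[T>t]\geq e^{-\mu_-(J)t}\,\P^{\de_y}[T>t].
\]
Hence $\sup_{y\in J}\E^{\de_y}[e^{r'T}]<\infty$ for some $r'>\ga_+$.

Lemma~\ref{L:wald} now applies to all $\tet\in[0,\tet_+)$. Since $\Ei_\tet(\Xc_T)\leq1$, it shows that $\phi_\tet(y)$ is bounded uniformly in $y\in J$ and $\tet\in[0,\tet_+)$. But by Lemma~\ref{L:dom}, $\phi_\tet(y)\to\infty$ as $y\to z$ and $\tet\uparrow\tet_+$. This is a contradiction.
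\end{proof}

\subsection{The tail of a regular busy period}\label{S:sharp}

For $r>0$, we write $v_r(t):=(1+t)^{-3/2}e^{-rt}$.

\begin{proposition}[Exact order of the tail]\label{P:sharp}
Let $\ga>0$ and let the sell side be regular. Then for each sell start there exist $L,c,C\in(0,\infty)$ such that for all large $t$,
\[
c\,v_{\ga_+}(t)\leq\P[t<T\leq t+L]\leq\P[T>t]\leq C\,v_{\ga_+}(t).
\]
\end{proposition}

\begin{proof}
We invert (\ref{wald}) after smoothing on a large but fixed time scale $\ell$. The unknown book $\Xc_T$ then causes only a small error.

\emph{Step 1: a change of parameter.} Let $\tet_*\in(0,\tet_+)$ maximize $g$. Since $g''(\tet_*)<0$, there is an analytic function $\tet(z)$ on a neighbourhood of a disc $|z|\leq z_0$, real for real $z$, such that
\[
g(\tet(z))=\ga_+-z^2,\qquad\tet(0)=\tet_*,\qquad\tet'(0)<0.
\]
We take $z_0$ so small that $0<\operatorname{Re}\tet(z)<\tet_+$ and $\min_x|\psi_{\tet(z)}(x)|>e^{-\eps_0}$ on the disc. Put $R_\Xc(z):=\Ei_{\tet(z)}(\Xc)$. Then $|R_{\Xc_T}(z)|\leq e^{\eps_0|\Xc_T|}$, and (\ref{signs}) gives
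\begin{equation}\label{Rsigns}
c^{|\Xc_T|}\leq R_{\Xc_T}(0)\leq1,\qquad R'_{\Xc_T}(0)\geq0,\qquad R'_{\Xc_0}(0)<0.
\end{equation}
Let $\operatorname{Re}s>0$ and $|s|<z_0^2$. We can join $0$ to $\tet(\sqrt{|s|})<\tet_*$ along the real axis, and then go on to $\tet(\sqrt s)$ by changing the argument of $s$. On this compact path, $\operatorname{Re}g<\ga_+$. Lemmas~\ref{L:tail} and \ref{L:wald} therefore give
\begin{equation}\label{wald2}
\E\big[e^{(\ga_+-s)T}R_{\Xc_T}(\sqrt s)\big]=\E\big[R_{\Xc_0}(\sqrt s)\big].
\end{equation}

\emph{Step 2: removing the weight.} For integers $n\geq0$, set
\[
q_n:=e^{\ga_+n}\,\P[T>n]\quand h_n:=\E\big[e^{\ga_+T}R_{\Xc_T}(0);\,n<T\leq n+1\big].
\]
The $q_n$ are bounded by Lemma~\ref{L:tail}, and $h_n\leq Cq_n$. Letting $s\downarrow0$ in (\ref{wald2}) and using Fatou's lemma, we get $\sum_nh_n<\infty$.

Split the event $\{n<T\leq n+1\}$ according to whether $|\Xc_T|\leq K$ or not. By (\ref{Rsigns}) and (\ref{left}),
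\[
q_n\leq c^{-K}h_n+Ce^{-\eps_0K}q_n+e^{-\ga_+}q_{n+1}.
\]
For large $K$, this yields $q_n\leq Ch_n+e^{-\ga_+/2}q_{n+1}$. Iterating, we obtain
\begin{equation}\label{qh}
q_n\leq C\sum_{j\geq0}e^{-\ga_+j/2}h_{n+j}.
\end{equation}
Thus $\sum_nq_n<\infty$, and (\ref{left}) shows that $e^{\ga_+T+\eps_0|\Xc_T|}$ is integrable. By dominated convergence, (\ref{wald2}) extends to $s=i\omega$ with $\omega\in(-z_0^2,z_0^2)$.

\emph{Step 3: inversion.} Let $\chi_\ell$ and $K_\ell$ be as in Appendix~\ref{A:four}, with $\ell$ a large integer. In this step, constants $c,C$ do not depend on $\ell$. Define bounded nonnegative functions
\[
H(t):=\E\big[e^{\ga_+T}R_{\Xc_T}(0)\,\chi_\ell(t-T)\big]\quand\ov H(t):=\sup_{s\geq t}H(s).
\]
Multiply (\ref{wald2}) at $s=i\omega$ by $e^{i\omega t}\hat\chi(\ell\omega)/2\pi$ and integrate over $\omega$. This gives
\[
H(t)=\E[R_{\Xc_0}(0)]\,\chi_\ell(t)+\E\big[K_\ell R_{\Xc_0}(t)\big]-\E\big[e^{\ga_+T}K_\ell R_{\Xc_T}(t-T)\big].
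\]
We split the last expectation at $T=t/2$ and apply Lemma~\ref{L:four}. On $\{T\leq t/2\}$ we use dominated convergence, and on $\{T>t/2\}$ we use (\ref{left}). As $t\to\infty$, we find that
\begin{equation}\label{Herr}
\big|H(t)-\kappa t^{-3/2}\big|\leq o(t^{-3/2})+C\sum_{n\geq t/3}q_n\big(\ell+|t-n|\big)^{-3/2},
\end{equation}
where
\[
\kappa:=\frac1{2\sqrt\pi}\Big(\E\big[e^{\ga_+T}R'_{\Xc_T}(0)\big]-\E\big[R'_{\Xc_0}(0)\big]\Big)
\]
is finite, and strictly positive by (\ref{Rsigns}).

Since $\chi_\ell\geq c/\ell$ on $[-\ell,\ell]$, we have $\sum_{n=m}^{m+\ell-1}h_n\leq C\ell H(m)$. By (\ref{qh}), it follows that $\sum_{n=m}^{m+\ell-1}q_n\leq C\ell\,\ov H(m)$. Summing in blocks of length $\ell$, we see that the last term of (\ref{Herr}) is at most $C\ell^{-1/2}\ov H(t/3)$. We now fix $\ell$ so large that
\begin{equation}\label{boot}
\big|t^{3/2}H(t)-\kappa\big|\leq o(1)+\tfrac18(t/3)^{3/2}\,\ov H(t/3).
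\end{equation}

\emph{Step 4: conclusion.} The function $B(t):=t^{3/2}\ov H(t)$ is locally bounded. By (\ref{boot}) and the monotonicity of $\ov H$, it satisfies $B(t)\leq2\kappa+\frac18B(t/3)$ for large $t$. Hence $B$ is bounded and $\limsup B\leq4\kappa$. Inserting this into (\ref{boot}) gives $\liminf t^{3/2}H(t)\geq\kappa/2$.

The bound on $B$ implies $q_n=O(n^{-3/2})$, which is the upper bound of the proposition. It also implies $h_n=O(n^{-3/2})$. Now $H(t)\leq C\sum_nh_n(1+|t-n|)^{-3}$, and the terms with $|t-n|>L'$ contribute at most $C(L')^{-2}t^{-3/2}+Ct^{-3}$. For large $L'$, we conclude that $\sum_{|t-n|\leq L'}h_n\geq ct^{-3/2}$ for all large $t$. Since $R_{\Xc_T}(0)\leq1$, this gives the lower bound with $L=2L'+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:wait}]
Until time $\sigma_x$, sell orders above $x$ play no role and buy orders above $x$ act as market orders. So $\sigma_x$ has the law of $T_+$ in the model with parameters $\la_\pm(\,\cdot\wedge x)$, started from the admissible book $\de_x$. Let $\rho'_\pm$ be the loads of this model. By (\ref{rho}), $\rho'_+<\rho_+\leq1$, and
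\[
\frac{1-\rho'_-}{\la_-(x)A_-}=\frac{1-\rho_-}{a_-A_-}+\int_x^{I_+}\Big(\frac1{\la_+}-\frac1{A_-}\Big)\,\di\Big(\frac1{\la_-}\Big)>0,
\]
because $\la_+<A_+=A_-$ on $I$. Thus the new model is positive recurrent. It satisfies (A6), so its constant $\ga$ is positive by Lemma~\ref{L:dom}. Its sell side is regular by Lemma~\ref{L:reg}, and Proposition~\ref{P:sharp} applies.
\end{proof}

\subsection{Upper bounds on the distance from equilibrium}\label{S:up}

For a finite measure $\al$ on $[0,\infty)$, write $\al*f(t):=\int_{[0,t]}f(t-s)\,\al(\di s)$. We will use that $\int_t^\infty v_r(s)\,\di s=O(v_r(t))$. We will also use that if $\al((t,\infty))=O(v_r(t))$, then
\begin{equation}\label{conv}
\int_{[\ell,t-\ell]}v_r(t-s)\,\al(\di s)\leq C(1+\ell)^{-1/2}v_r(t)\qquad(0\leq\ell\leq t/2).
\end{equation}
This follows by summing over unit intervals and treating $s\leq t/2$ and $s>t/2$ separately. In particular, $\al*v_r=O(v_r)$.

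Processes with different initial books are coupled by giving them the same input. Two ordered books differ if and only if their values of $N$ differ. Hence, by Lemma~\ref{L:mon},
\begin{equation}\label{coup}
\P[\Xc_t\neq\Xc'_t]\leq P_tN(\Xc'_0)-P_tN(\Xc_0)\qquad\mbox{if }\Xc_0\leq\Xc'_0.
\end{equation}
Set
\[
\Delta_\pm(t):=\pm\int_I\mu_\pm(\di u)\big\{P_tN(\pm\de_u)-P_tN(0)\big\}\geq0.
\]

\begin{proposition}[From busy periods to total variation]\label{P:up}
Let $r>0$. Assume that $\P[T_+>t]=O(v_r(t))$ for each sell start, and that the mirror image holds for $T_-$. Then $\Delta_\pm=O(v_r)$, and $d^\Xc=O(v_r)$ for all admissible $\Xc$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:stat}, $\ov\al_\pm=O(v_r)$ and $N$ is integrable under $\nu$. Put
\[
m_t:=P_tN-\nu(N)\quand y(t):=m_t(0).
\]
Then $m_t$ is a nondecreasing function of the book, and $\nu(m_t)=0$. By the strong Markov property,
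\begin{equation}\label{smp}
m_t(\Xc)=\E^\Xc\big[m_{t-T_+}(\Xc_{T_+});\,T_+\leq t\big]+\E^\Xc\big[m_0(\Xc_t);\,T_+>t\big].
\end{equation}
We integrate this against $\nu$. By (\ref{soft}), the last term contributes at most $Cv_r(t)$. Since $\Xc_{T_+}\leq0$, we have $m_{t-T_+}(\Xc_{T_+})\leq y(t-T_+)$. For the initial books $-\de_u$, which have $T_+=0$, we keep the difference between the two sides of this inequality and use (\ref{basic}). Together with its mirror image, this gives
\begin{align}
c_0\Delta_-&\leq\al_+*y+Cv_r,\label{c1}\\
c_0\Delta_+&\leq-\al_-*y+Cv_r.\label{c2}
\end{align}
Convolve (\ref{c1}) with $\al_-$ and (\ref{c2}) with $\al_+$, and add the results. The terms containing $y$ cancel, and we are left with
\[
\al_-*\Delta_-+\al_+*\Delta_+=O(v_r).
\]
Both $\al_\pm$ have an atom at zero of mass at least $\nu(\{0\})$, and $\Delta_\pm\geq0$. Hence $\Delta_\pm=O(v_r)$.

By the backward equation,
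\[
\frac{\partial}{\partial t}P_tf(0)=\sum_\pm\int_I\mu_\pm(\di u)\big\{P_tf(\pm\de_u)-P_tf(0)\big\}.
\]
If $f=N$, or if $f$ is an indicator function, then the right-hand side is at most $\Delta_-(t)+\Delta_+(t)$ in absolute value; for indicators, this uses (\ref{coup}). In both cases $P_tf(0)\to\nu(f)$, by Theorem~\ref{T:pos} and the domination in (\ref{basic}). Integrating from $t$ to $\infty$, we get $d=O(v_r)$ and $y=O(v_r)$.

Now let $\Xc$ be admissible. Applying (\ref{smp}) to the book $\Xc^+$ and using (\ref{soft}) and (\ref{conv}), we get $m_t(\Xc^+)\leq Cv_r(t)$. Likewise $m_t(-\Xc^-)\geq-Cv_r(t)$. Both $\Xc$ and $0$ lie between $-\Xc^-$ and $\Xc^+$. So by (\ref{coup}), the processes started from $\Xc$ and $0$ differ at time $t$ with probability $O(v_r(t))$.
\end{proof}

\subsection{Lower bounds on the distance from equilibrium}\label{S:low}

The next lemma says that the effect of one extra sell order survives a whole busy period with a probability that does not depend on the length of that period.

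\begin{lemma}[Survival of a discrepancy]\label{L:disc}
Let $u\in I$ with $u\leq x_+$. Couple the processes started from $\Xc'_0=\de_u$ and $\Xc_0=0$, and condition on a path $(\Xc'_s)_{s\leq t}$ that contains sell orders at all times. Then, with conditional probability at least $\la_-(x_+)/A_-$, the book $\Xc_t$ is obtained from $\Xc'_t$ by deleting one sell order.
\end{lemma}

\begin{proof}
Almost surely, no two limit orders have the same price. Mark the initial order of $\Xc'$. Whenever the marked order is matched, pass the mark to the best remaining sell order. The prices $u=y_0<\dots<y_k\leq x_+$ that are marked up to time $t$ are determined by the path of $\Xc'$.

Let $U_i$ be the price of the buy order that is matched with the order at $y_{i-1}$. All prices in $[y_{i-1},I_+]$ have the same effect on $\Xc'$. Given the path, the $U_i$ are therefore independent with laws $\mu_-(\,\cdot\,|\,[y_{i-1},I_+])$. So the event that $U_i\geq y_i$ for $i=1,\dots,k$ has conditional probability
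\[
\prod_{i=1}^k\frac{\la_-(y_i)}{\la_-(y_{i-1})}=\frac{\la_-(y_k)}{\la_-(u)}\geq\frac{\la_-(x_+)}{A_-}.
\]
On this event, $\Xc_s$ equals $\Xc'_s$ without its marked order for all $s\leq t$, by induction on the arrivals. Indeed, an arrival that is not matched with the marked order acts on both books in the same way. The buy order at $U_i\geq y_i$ removes $y_{i-1}$ from $\Xc'$ and $y_i$ from $\Xc$.
\end{proof}

The function $d$ is nonincreasing. We extend it by $d(t):=1$ for $t<0$.

\begin{proposition}[From total variation to busy periods]\label{P:low}
Let $\mu_+(I)>0$ and $\la_-(x_+)>0$. Then $\beta_+$ has a density $b_+$, and there is a constant $C_1$ with the following property. For each $\eps>0$ there is an $\eta>0$ such that
\begin{equation}\label{low}
b_+(t)\leq A_-e^{-\eta t}\,\ov\beta_+(t)+C_1\int_{[0,\infty)}\big(\eps\wedge d(t-s)\big)\,\al_-(\di s)\qquad(t\geq0).
\end{equation}
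\end{proposition}

\begin{proof}
A busy period can only end when $|\Xc^+|=1$, and it then does so at rate $\la_-(M_+)\leq A_-$. Hence the density exists, and
\begin{equation}\label{l1}
b_+(t)\leq A_-\int_I\mu_+(\di u)\,\P^{\de_u}\big[T_+>t,\ |\Xc_t^+|=1\big].
\end{equation}
For $x\in(I_-,x_+)$, let $f$ be the indicator function of the set of books with a sell order above $x$. It is nondecreasing. Under $\nu$ there are finitely many sell orders, all strictly below $x_+$. So we can choose $x$ such that $\nu(f)\leq\eps$. Put $\eta:=\mu_+((x,I_+))>0$. By Lemma~\ref{L:disc},
\begin{equation}\label{l2}
P_tf(\de_u)-P_tf(0)\geq\frac{\la_-(x_+)}{A_-}\,\P^{\de_u}\big[T_+>t,\ |\Xc_t^+|=1,\ f(\Xc_t)=1\big].
\end{equation}

Suppose that a sell order with price above $x$ arrives before $T_+$. Either it enters the book, or $x<M_-<M_+$ at that moment. In both cases $f=1$ afterwards. This remains so until $T_+$, since the highest sell order is the last to be matched. So $\{T_+>t,\ f(\Xc_t)=0\}$ implies that no such order arrives up to time $t$. The latter event is decreasing, and Harris' inequality gives
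\begin{equation}\label{l3}
\P^{\de_u}[T_+>t,\ f(\Xc_t)=0]\leq e^{-\eta t}\,\P^{\de_u}[T_+>t].
\end{equation}

Finally, we apply the strong Markov property at $T_-$ to the stationary process. We have $\Xc_{T_-}\geq0$, and the initial books $\de_u$ have $T_-=0$. Using (\ref{basic}) and $f\geq0$, we get
\begin{equation}\label{l4}
\nu(f)\geq\int_{[0,t]}P_{t-s}f(0)\,\al_-(\di s)+c_0\int_I\mu_+(\di u)\big\{P_tf(\de_u)-P_tf(0)\big\}.
\end{equation}
Since $\nu(f)-P_sf(0)\leq\eps\wedge d(s)$, formulas (\ref{l1})--(\ref{l4}) imply (\ref{low}) with $C_1=A_-^2/(c_0\la_-(x_+))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
By Theorem~\ref{T:pos}, $a_+=0$ implies $a_->0$. So Lemma~\ref{L:dom} shows that $\ga_+>0$ if and only if $\la_-(x_+)>0$; both hold trivially if $\mu_+(I)=0$. This proves the criterion for $\ga>0$.

If $0<r<\ga$, then Proposition~\ref{P:up} applies by Lemma~\ref{L:tail}. This proves the upper bounds in continuous time. To see that they are optimal, suppose that $d(t)=O(e^{-r't})$ for some $r'>\ga$.

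\emph{The case $\ga=0$.} We may assume that $\la_-(x_+)=0$. Apply Kendall's theorem (F2) to the chain $(\Xc_n)_{n=0,1,\dots}$. It shows that the return time of this chain to $0$ has an exponential moment. On the other hand, this time exceeds $n$ if the only arrival in $[0,1]$ is a sell limit order and no compatible buy order arrives in $[1,n]$. That event has probability at least $e^{-|\mu|}\int_Ie^{-n\la_-}\di\mu_+$. This does not decay exponentially, because $\mu_+(\la_-<\de)>0$ for all $\de>0$. We have reached a contradiction.

\emph{The case $\ga>0$.} Fix $0<r_0<\ga<r<r'$. For $M\geq1$, put $W(t):=e^{rt}\wedge Me^{r_0t}$ and $\langle\al\rangle:=\int W\di\al$. Then $\langle\beta_\pm\rangle<\infty$ by Lemma~\ref{L:tail}, and
\[
W(s+u)\leq W(s)\,(e^{ru}\vee e^{r_0u})\qquad(s,u\in\R).
\]
In particular, $\int_0^sW\di t\leq W(s)/r_0$ and $W'\leq rW$. Together with Lemma~\ref{L:stat}, this gives
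\[
\int_0^\infty W\,\ov\beta_\pm\,\di t\leq\langle\beta_\pm\rangle/r_0\quand\langle\al_\pm\rangle\leq1+r\langle\beta_\pm\rangle/r_0^2.
\]
Multiply (\ref{low}) by $W(t)$ and integrate. Since $A_-e^{-\eta t}\leq r_0/4$ for large $t$, we obtain
\[
\langle\beta_+\rangle\leq C_\eta+\tfrac14\langle\beta_+\rangle+C_1\langle\al_-\rangle\int_\R(e^{ru}\vee e^{r_0u})\big(\eps\wedge d(u)\big)\,\di u,
\]
where $C_\eta$ does not depend on $M$. By our assumption on $d$, the last integral tends to zero as $\eps\downarrow0$. For small $\eps$ we thus have
\[
\langle\beta_+\rangle\leq C+\tfrac14\big(\langle\beta_+\rangle+\langle\beta_-\rangle\big),
\]
uniformly in $M$. The same bound holds for $\langle\beta_-\rangle$, and it is trivial for a side without limit orders. Adding both bounds and letting $M\to\infty$, we see that $\beta_-$ and $\beta_+$ have exponential moments of order $r>\ga$. This contradicts Lemma~\ref{L:opt}.

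\emph{Discrete time.} Let $\pi_t(k):=e^{-|\mu|t}(|\mu|t)^k/k!$. Then
\begin{equation}\label{pois}
d(t)\leq\sum_k\pi_t(k)\,d_k.
\end{equation}
So for $r<|\mu|$, the bound $d_k=O((1-r/|\mu|)^k)$ implies $d(t)=O(e^{-rt})$ and hence $r\leq\ga$.

Conversely, let $0<r<\ga$, and define $\Delta_k\geq0$ like $\Delta_-(t)+\Delta_+(t)$, with $P^k$ in place of $P_t$. Then $\Delta_-(t)+\Delta_+(t)=\sum_k\pi_t(k)\Delta_k$. By Proposition~\ref{P:up},
\[
\sum_k\frac{|\mu|^k\Delta_k}{(|\mu|-r)^{k+1}}=\int_0^\infty e^{rt}\big(\Delta_-(t)+\Delta_+(t)\big)\,\di t<\infty.
\]
Conditioning on the first step and coupling as in (\ref{coup}), we have $\|P^{k+1}(0,\,\cdot\,)-P^k(0,\,\cdot\,)\|\leq\Delta_k/|\mu|$. Summation gives $d_k=O((1-r/|\mu|)^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:order}]
Regularity implies $\ga>0$. We apply Proposition~\ref{P:sharp} to each side with $\ga_\pm=\ga$, and Lemma~\ref{L:tail} to a side with $\ga<\ga_\pm<\infty$. This verifies the assumption of Proposition~\ref{P:up} with $r=\ga$. So $d^\Xc$, $\ov\beta_\pm$ and $\ov\al_\pm$ are all $O(v_\ga)$.

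For the lower bound, we may assume that $\ga=\ga_+$. Integrate (\ref{low}) over $[t,t+L]$, with $L$ as in Proposition~\ref{P:sharp}. The left-hand side gives at least $c\,v_\ga(t)$. The first term on the right gives $o(v_\ga(t))$, and the second term is nonincreasing in $t$. So there is a $c_1>0$, not depending on $\eps$, such that for each $\eps>0$ and all sufficiently large $t$,
\[
c_1v_\ga(t)\leq\int\big(\eps\wedge d(t-s)\big)\,\al_-(\di s)\leq d(t-\ell)+C\ell^{-1/2}v_\ga(t)+\eps\,\ov\al_-(t-\ell).
\]
In the second step, we have split the integral at $\ell$ and $t-\ell$ and used (\ref{conv}). First choose $\ell$ large and then $\eps$ small, so that each of the last two terms is at most $c_1v_\ga(t)/4$. Then $d(t-\ell)\geq c_1v_\ga(t)/2$ for all large $t$.
\end{proof}

\subsection{Polynomial rates}\label{S:poly}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
Under (A6), both conditions in (\ref{poly}) hold, the first by Theorem~\ref{T:rate}. So we may assume that $a_-=0<a_+$. The second condition then reduces to $\int_I\la_-^{-r}\di\mu_+<\infty$.

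By (\ref{Luck}), on $I$, the law of $M_+$ under $\nu$ has density $f_-/\la_-\geq\nu(\{0\})/\la_-$ with respect to $\mu_+$. Under $P_t(0,\,\cdot\,)$, its law on $I$ is bounded by $t\mu_+$, the intensity of all sell orders that have arrived. Therefore
\[
d(t)\geq\int_I\Big[\Big(\frac{\nu(\{0\})}{\la_-}-t\Big)\vee0\Big]\di\mu_+.
\]
By Fubini's theorem, $\int_0^\infty t^{r-2}d(t)\,\di t\geq c\int_I\la_-^{-r}\di\mu_+$. This proves one implication.

For the converse, we return to (\ref{taubd}) with $X_0=0$. Let $\xi_k:=1+1/\la_-(u)$ if the $k$-th arrival is a sell limit order with price $u$, and $\xi_k:=1$ otherwise. The $\xi_k$ are i.i.d.\ with $\E[\xi_1^r]<\infty$. Each order enters and leaves the book at most once. So by Proposition~\ref{P:lyap}, the quadratic variation of $Y$ up to step $k$ is at most $C\sum_{j\leq k}\xi_j^2$. Burkholder's inequality and (F3) give
\[
\E\big[(\tau\wedge m)^r\big]\leq C+C\,\E\Big[\Big(\sum_{j\leq\tau\wedge m}\xi_j^2\Big)^{r/2}\Big]\leq C+C\,\E\big[(\tau\wedge m)^{1\vee(r/2)}\big],
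\]
uniformly in $m$. Since $1\vee(r/2)<r$, Jensen's inequality shows that the left-hand side is bounded in $m$. Hence $\E^0[\tau^r]<\infty$, and (F4) yields $\sum_{k\geq1}k^{r-2}d_k<\infty$. The claim now follows from (\ref{pois}), because $\int_0^\infty t^{r-2}\pi_t(k)\,\di t\leq C(1+k)^{r-2}$.
\end{proof}

\appendix
\section{Appendix}

\subsection{A Fourier estimate}\label{A:four}

We write $\hat f(\omega):=\int e^{-i\omega t}f(t)\,\di t$. Fix a Schwartz function $\chi\geq0$ with integral one, such that $\chi>0$ on $[-1,1]$ and $\hat\chi$ is supported in $[-1,1]$. For instance, one can take the normalized square of the Fourier transform of a smooth, even, nonnegative bump function supported in $[-\frac12,\frac12]$. Put $\chi_\ell(t):=\ell^{-1}\chi(t/\ell)$.

Let $R$ be analytic on a neighbourhood of the disc $|z|\leq z_0$, and let $\|R\|$ be its maximum modulus on that disc. For $\ell\geq1\vee2z_0^{-2}$, define
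\[
K_\ell R(t):=\frac1{2\pi}\int e^{i\omega t}\,\hat\chi(\ell\omega)\big\{R(\sqrt{i\omega})-R(0)\big\}\,\di\omega\qquad(t\in\R),
\]
where we use the principal branch of the square root.

\begin{lemma}[Square root singularity]\label{L:four}
There is a constant $C$, depending only on $\chi$ and $z_0$, such that
\[
|K_\ell R(t)|\leq C\|R\|\,(\ell+|t|)^{-3/2}\qquad(t\in\R).
\]
Moreover, $t^{3/2}K_\ell R(t)\to-R'(0)/(2\sqrt\pi)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Write $R(z)-R(0)=zR_1(z^2)+z^2R_2(z^2)$. The functions $R_j$ are analytic and bounded by $C\|R\|$ on the disc of radius $z_0^2$. Define $\zeta_j$ by $\hat\zeta_j(\omega)=\hat\chi(\ell\omega)R_j(i\omega)$. By Cauchy's estimates, the first three derivatives of $\omega\mapsto\hat\chi(\omega)R_j(i\omega/\ell)$ are bounded by $C\|R\|$, uniformly in $\ell$. Integration by parts gives
\[
|\zeta_j(t)|+\ell\,|\zeta_j'(t)|\leq C\|R\|\,\ell^2(\ell+|t|)^{-3}.
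\]
Also, $\int\zeta_1\,\di t=R'(0)$. Since $2\sqrt{\pi s}=\int_0^\infty(1-e^{-su})u^{-3/2}\di u$ for $\operatorname{Re}s\geq0$, we have
\[
K_\ell R(t)=\zeta_2'(t)+\frac1{2\sqrt\pi}\int_0^\infty\big\{\zeta_1(t)-\zeta_1(t-u)\big\}u^{-3/2}\,\di u.
\]
Put $u_0:=(\ell+|t|)/2$. The term $\zeta'_2(t)$, the integral over $u\leq u_0$, and the term $\zeta_1(t)\int_{u_0}^\infty u^{-3/2}\di u$ are each bounded by $C\|R\|\,\ell\,(\ell+|t|)^{-5/2}$. What remains is
\[
-\frac1{2\sqrt\pi}\int_{u_0}^\infty\zeta_1(t-u)\,u^{-3/2}\,\di u.
\]
This is bounded by $C\|R\|u_0^{-3/2}$. After multiplication by $t^{3/2}$, it tends to $-R'(0)/(2\sqrt\pi)$ by dominated convergence.
\end{proof}

\subsection{Standard results}

\begin{itemize}
\item[(F1)] \emph{Harris' inequality} \cite[Thm~20.4]{LP17}. Let $f$ and $g$ be square integrable functions of a Poisson process. If both are increasing in the points of a measurable set $B$ and decreasing in the points outside $B$, then $\E[fg]\geq\E[f]\,\E[g]$. We apply this to unbounded nonnegative functions by truncation.

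\item[(F2)] \emph{Kendall's theorem} \cite[Thm~15.1.1]{MT09}. If an aperiodic renewal sequence converges to a positive limit at a geometric rate, then the time between renewals has an exponential moment.

\item[(F3)] \emph{Stopped sums} \cite[Section~1.5]{Gut09}. Let $Z_1,Z_2,\dots\geq0$ be identically distributed and adapted to a filtration, each independent of the past. Let $\sigma$ be a stopping time and let $q>0$. Then $\E[(\sum_{k\leq\sigma}Z_k)^q]\leq C_q\,\E[Z_1^q]\,\E[\sigma^{1\vee q}]$.

\item[(F4)] \emph{Coupling of renewal processes} \cite[Section~II.4]{Lin92}. If an aperiodic law on the positive integers has a finite moment of order $r>1$, then the corresponding undelayed and stationary renewal processes can be coupled at a time with a finite moment of order $r-1$. Applied to the visits of $(X_k)_{k\geq0}$ to $0$, this shows that $\E^0[\tau^r]<\infty$ implies $\sum_{k\geq1}k^{r-2}d_k<\infty$.
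\end{itemize}

\end{document}
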